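# Defect resonances of long open resonator chains converge to the wrong limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit of the scattering resonances of a long chain of point resonators in three dimensions, with retardation retained. At real frequencies in a band gap, the Green's function of the truncated chain converges to that of the infinite chain. In the lower half-plane it also converges, outside small exceptional discs, but its limit is nowhere holomorphic. The limit is obtained from the Floquet integral by moving the branch point $\cos k$ to the centre of the continuum of least capacity joining $-1$, $1$ and $\cos k$. As a result, the residue of a radiating defect mode concentrates at a frequency different from the resonance of the infinite chain. We also show that a chain of length $2r$ has of order $r^2$ resonances, which fill two-dimensional regions with an explicit density independent of the resonators and of the defect.

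**Mathematics Subject Classification:** 35B34, 35J05, 41A21, 47B35.

## 1 Introduction

Resonator arrays are designed using Floquet–Bloch theory, which applies to infinite structures, and are then built or simulated with finitely many cells. For a mode localized at a defect, this step is usually regarded as harmless. One expects the computed frequency to settle down to that of the infinite structure as cells are added.

This expectation is correct in the cases that have been analysed. For one- and two-dimensional crystals that fill the ambient space, a defect eigenvalue is approximated exponentially well by a resonance of the truncated crystal [14, 15, 17]. Ammari, Davies and Hiltunen [3] studied arrays in three dimensions in the capacitance approximation. They proved that defect eigenvalues converge, and observed numerically that the convergence is only algebraic for chains and screens, whose resonators interact through the far field. The continuous spectrum is treated in [4], and a convergence rate for chains is proved in [2].

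The capacitance approximation is quasi-static, so it neglects radiation. Once retardation is restored, a defect mode of a chain radiates, and its frequency is a complex resonance for the infinite chain as well as for the finite one. The question raised in [3] then becomes whether these resonances converge. Resonances are known to be sensitive to distant perturbations [12], but this does not tell us whether a limit exists or what it is. Resonances of point scatterers have been counted at high frequency for a fixed configuration [16], which is a different limit.

We answer the question for the Foldy–Lax model of a chain, with any compactly supported defect. There are three main results.

- The Green's function of the finite chain has an explicit limit in the lower half-plane. It is not the analytic continuation of the Green's function of the infinite chain (Theorem 3.2).
- Residues can concentrate only at the singularities of this new limit. For a chain of small bubbles with one detuned bubble, the defect resonance converges, but not to the resonance of the infinite chain (Theorem 3.4 and Corollary 3.5).
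- The resonances have a universal limiting density, of order $r^2$ and everywhere positive (Theorem 4.2).

The key observation is that inverting the finite chain is a diagonal Padé problem for a function with three branch points: $-1$, $1$ and $\cos k$. By the theory of Nuttall and Stahl, such a problem selects the cuts of least capacity, whereas analytic continuation in $k$ selects different cuts. Strong asymptotics for a fixed function of this type were obtained in [6, 7, 18, 19]. We use the steepest descent analysis of [6, 18], and repeat it because we need bounds that are uniform in $k$ and valid up to the branch points. Zeros of Hankel determinants that fill a region, governed by Boutroux conditions, also occur for Painlevé equations [8].

The paper has three main parts. Section 2 introduces the model, proves convergence at real frequencies and reduces the problem to orthogonal polynomials. Section 3 treats the Green's function and the defect resonances. Section 4 gives the distribution of all the resonances. The asymptotic analysis and the dependence on $k$ are handled in two appendices.

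## 2 The point resonator model

### 2.1 Definition

We place resonators at the points $ne_1\in\mathbb R^3$, $|n|\le r$, and take the wave speed to be one. The scattered field is $\sum_n q_n e^{ik|x-ne_1|}/|x-ne_1|$, where the amplitudes solve the Foldy–Lax system $(A_r(k)+V(k))q=u^{\rm in}$. Here

$$A_r=(t_{n-m})_{|n|,|m|\le r},\qquad t_0=\beta(k)-ik,\qquad t_n=-\frac{e^{ik|n|}}{|n|}\quad(n\ne0).$$

The function $\beta$ describes a single resonator. The defect $V$ is a diagonal matrix supported on a fixed finite set $J\subset\mathbb Z$. The *resonances* of the finite chain are the zeros of $\det(A_r+V)$, counted with multiplicity.

A real constant $\beta$ gives the usual point interactions [1]. A bubble of radius $\rho$ and Minnaert frequency $\omega_0$ is modelled by [5]

$$\beta(k)=\rho^{-1}\big(\omega_0^2/k^2-1\big).\tag{2.1}$$

In this case, dropping the term $-ik$ and the factors $e^{ik|n|}$ gives the capacitance eigenvalue problem of [3] in the monopole approximation.

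Throughout, we write

$$\zeta=\cos k,\qquad \Sigma=\{0<\operatorname{Re}k<\pi,\ \operatorname{Im}k<0\},$$

and $\operatorname{Log}$ is the principal logarithm. The map $k\mapsto\zeta$ sends $\Sigma$ conformally onto the upper half-plane. For $\operatorname{Im}k>0$ and $0<\operatorname{Re}k<\pi$, summing the logarithmic series gives the symbol of the infinite chain:

$$a(\alpha)=\sum_n t_ne^{in\alpha}=\beta+\operatorname{Log}\big(2(\zeta-\cos\alpha)\big).\tag{2.2}$$

A *gap* is an open interval $\mathcal I\subset(0,\pi)$ on which $\beta+\log(2(1+\zeta))<0$. At such frequencies $a$ has no zeros, so the chain has no guided waves.

**Assumption 2.1.** We fix a gap $\mathcal I$ and a connected open set $\mathcal D\subset\Sigma$ containing a half-disc below each point of $\mathcal I$. The functions $\beta$ and $V$ are holomorphic near $\mathcal D\cup\mathcal I$ and real on $\mathcal I$, and $0\le\operatorname{Im}\beta\le\pi$ on $\mathcal D$.

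For constant $\beta$ and $V$ there is always a gap near $\pi$, and we may take $\mathcal D=\Sigma$. For (2.1) we may take the component of $\{k\in\Sigma:\operatorname{Im}\beta<\pi\}$ adjacent to $(0,\pi)$.

Let $G_r$ be the $J\times J$ block of $A_r^{-1}$. The corresponding block of $(A_r+V)^{-1}$ is

$$\mathcal G_r=(\mathrm{Id}+G_rV)^{-1}G_r.$$

For $k\in\mathcal D$, let $\mathcal T$ be the closed triangle with vertices $-1,1,\zeta$. Set

$$\mu(y)=\frac1{\pi\sqrt{1-y^2}},\qquad \ell(y)=\beta+\operatorname{Log}\big(2(\zeta-y)\big).$$

Both functions are holomorphic near $\mathcal T$ minus its vertices. On $\mathcal T\setminus\{\zeta\}$ we have $0<\operatorname{Im}\ell<2\pi$, so neither $\ell$ nor $\ell-2\pi i$ vanishes.

**Definition 2.2.** For $p\in\mathcal T$, let $G(k;p)$ be the $J\times J$ matrix with entries

$$G(k;p)_{nm}=\int_{-1}^p\frac{T_{|n-m|}\,\mu}{\ell}\,dy+\int_p^1\frac{T_{|n-m|}\,\mu}{\ell-2\pi i}\,dy,\tag{2.3}$$

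where $T_n$ is the Chebyshev polynomial and the paths lie in $\mathcal T$. We write $G_\infty(k)=G(k;\zeta)$.

### 2.2 Convergence at real frequencies

**Lemma 2.3.** *The function $G_\infty$ is the analytic continuation across $\mathcal I$ of the Green's function $\frac1{2\pi}\int_{-\pi}^{\pi}e^{i(n-m)\alpha}a^{-1}d\alpha$ of the infinite chain. For $k\in\mathcal I$, we have $G_r(k)\to G_\infty(k)$, and $\mathrm{Id}+G_\infty(k)V(k)$ is invertible.*

*Proof.* Put $y=\cos\alpha$. For $k\in\mathcal I$, the boundary value of $a$ is $\beta+\log(2(\zeta-y))$ when $y<\zeta$, and $\beta+\log(2(y-\zeta))-i\pi$ when $y>\zeta$. These are also the limits from $\mathcal D$ of $\ell$ and of $\ell-2\pi i$, respectively. Both integrals are holomorphic on their own side of $\mathcal I$ and continuous up to it, so Morera's theorem gives the first claim.

For $k\in\mathcal I$, the values of $a$ are bounded away from zero and lie in a closed sector of opening less than $\pi$. After multiplication by a constant, the form $\int a\,u\bar v\,d\alpha$ is therefore bounded and coercive on $L^2(|a|d\alpha)$. Trigonometric polynomials are dense in this space, so Céa's lemma gives $G_r\to G_\infty$.

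Finally, $\operatorname{Im}(1/a)$ is non-negative, and it is positive for $|\alpha|<k$. Hence $\operatorname{Im}G_\infty$ is positive definite. If $u=-G_\infty Vu$ and $v=Vu$, then $v^*G_\infty v=-u^*Vu$ is real. Thus $v=0$ and $u=0$. ∎

In particular, the defect has no bound state in the gap. The *defect resonances of the infinite chain* are the zeros of $\det(\mathrm{Id}+G_\infty V)$ in $\mathcal D$.

### 2.3 Reduction to orthogonal polynomials

We use the following classical facts (see [7, 18]). Among all continua containing the non-collinear points $-1,1,\zeta$, exactly one has least logarithmic capacity. It is called the *Chebotarev continuum*. We denote it by $S$ and its capacity by $c$. It consists of three analytic arcs $S_e$, $e\in\{-1,1,\zeta\}$, which run from a common point $b$ to the tips $e$ and meet at equal angles. The point $b$ is the *Chebotarev centre*.

The conformal map $\Phi(z)\sim z/c$ from the exterior of $S$ onto the exterior of the unit disc satisfies

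$$\frac{\Phi'}{\Phi}=\frac{z-b}{\sqrt{R}},\qquad R(z)=(z^2-1)(z-\zeta)(z-b).\tag{2.4}$$

Consequently its boundary values satisfy $\Phi_+\Phi_-=\Phi(e)^2$ on $S_e$. We orient each arc away from $b$. Projection onto $\mathcal T$ does not increase capacity, so $S\subset\mathcal T$.

Define $\theta=(\theta_{-1},\theta_1)\in\mathbb R^2/\mathbb Z^2$ by

$$e^{2\pi i\theta_{\pm1}}=\Phi(\pm1)^2/\Phi(\zeta)^2.$$

The three numbers $\Phi(e)$ are distinct, so their squares cannot all agree. Hence $\theta\ne0$. The next lemma is proved in Appendix B, and $dA$ denotes area measure.

**Lemma 2.4.** *The functions $b,c,\theta$ are real-analytic in $\zeta$. Moreover:*

1. *The map $\zeta\mapsto\theta$ is a local diffeomorphism, and $\partial b/\partial\bar\zeta$ never vanishes.*
2. *We have $|\Delta_\zeta\log c|=4\pi\big(|\zeta^2-1|^2\int_{\mathbb C}|R|^{-1}dA\big)^{-1}$.*
3. *As $\zeta$ tends to a point of $(-1,1)$, we have $b-\zeta\to0$ and $\nabla b=O(1)$.*

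Define a weight on $S$ by

$$w=-\ell\mu\ \text{ on }S_{-1},\qquad w=(\ell-2\pi i)\mu\ \text{ on }S_1,\qquad w=2\pi i\mu\ \text{ on }S_\zeta.$$

These three functions add up to zero. For $j\in\{0,1\}$, put

$$w_j=(1-y^2)^jw,\qquad \langle f,g\rangle_j=\int_Sfg\,w_j\,dy.$$

Let $H_{j,n}$ be the determinant of the Hankel matrix $(\langle y^s,y^t\rangle_j)_{0\le s,t<n}$.

To an even vector $u$ we associate the polynomial $p_u(\cos\alpha)=\sum u_n\cos n\alpha$, and we take $j=0$. To an odd vector we associate $p_u(\cos\alpha)=\sum u_n\sin n\alpha/\sin\alpha$, and we take $j=1$.

**Lemma 2.5.** *Let $k\in\mathcal D$. The matrix $A_r$ preserves parity. For vectors of the same parity,*

$$u^TA_rv=\langle p_u,p_v\rangle_j,\qquad u^Tv=\int_{-1}^1p_up_v(1-y^2)^j\mu\,dy.$$

*Moreover, $\det A_r=2^{2r^2}H_{0,r+1}H_{1,r}$.*

*Proof.* For $n\geq0$, Cauchy's theorem gives

$$\int_ST_nw\,dy=\int_{-1}^1T_n\ell\mu\,dy+2\pi i\int_1^\zeta T_n\mu\,dy.\tag{2.5}$$

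Since $\operatorname{Im}k<0$, we have

$$\ell(\cos\alpha)=\beta+ik+\operatorname{Log}(1-e^{-i(k+\alpha)})+\operatorname{Log}(1-e^{-i(k-\alpha)}).$$

The first term of (2.5) is therefore $\beta+ik$ for $n=0$, and $-e^{-ikn}/n$ otherwise. The second is $-2i\int_0^k\cos n\alpha\,d\alpha$. Their sum is $t_n$.

The formulas for $u^TA_rv$ and $u^Tv$ now follow from the addition formula for $\cos(n-m)\alpha$. The vector $(e_n\pm e_{-n})/\sqrt2$ corresponds to a polynomial with leading coefficient $2^{n-1/2}$. Each parity therefore contributes a factor $\prod_{n=1}^r2^{2n-1}=2^{r^2}$ to the determinant. ∎

## 3 Convergence of defect resonances

### 3.1 Example of a defect structure

We first exhibit a defect resonance of the infinite chain. Take (2.1) and detune the central bubble, as in [3, Section 3.1]:

$$J=\{0\},\qquad V=\frac{\eta\omega_0^2}{\rho k^2},\qquad \eta>0,\qquad k_0=\omega_0\sqrt{1+\eta}<\pi.$$

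Write $k=k_0+\rho\tau$, with $\tau$ in a small fixed disc centred at $-ik_0^2/2$. For small $\rho$, the point $k_0$ lies in a gap. On the disc, $-\operatorname{Re}\beta\asymp1/\rho$ and $\operatorname{Im}\beta$ is close to $k_0/(1+\eta)$, so these values of $k$ belong to $\mathcal D$.

We expand the integrands in (2.3) using

$$\frac1{\beta+L}=\frac1\beta-\frac L{\beta^2}+\frac{L^2}{\beta^2(\beta+L)},$$

where $L$ stands for $\ell-\beta$ or $\ell-2\pi i-\beta$. By (2.5), the integral of $L\mu$ is $-ik$. Hence $1/G_\infty=\beta-ik+O(\rho)$, and

$$\frac1{G_\infty}+V=-\frac{2\tau}{k_0}-ik_0+O(\rho).\tag{3.1}$$

By Rouché's theorem, the infinite chain has a simple defect resonance

$$k_\infty=k_0-\tfrac i2\rho k_0^2+O(\rho^2).$$

### 3.2 Convergence of the Green's function

When $H_{j,n}\neq0$, let $\Pi_n$ be the projection onto polynomials of degree less than $n$ that is symmetric for $\langle\cdot,\cdot\rangle_j$. Its kernel $\Pi_n(x,y)$ is the polynomial whose coefficient matrix is the inverse of the Hankel matrix.

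The following estimate is proved in Appendix A. It involves two continuous functions $\vartheta_0,\vartheta_1:\mathcal D\to\mathbb R^2/\mathbb Z^2$, which are defined there. For a given $j$, we call $n$ *$\varepsilon$-regular at $k$* if

$$\operatorname{dist}\big(n\theta+\vartheta_j,\mathbb Z^2\big)\ge\varepsilon.$$

**Lemma 3.1.** *Let $X\subset\mathcal D$ be compact and let $\varepsilon>0$. There are $n_0$ and $C$ such that, if $k\in X$ and $n\ge n_0$ is $\varepsilon$-regular at $k$, then $H_{j,n}\neq0$ and*

$$\Pi_n(x,y)=\frac{P(x)Q(y)-Q(x)P(y)}{x-y}.$$

*The polynomials $P,Q$ satisfy*

$$|P|+|Q|\le C|w_j|^{-1/2}|R|^{-1/4}\ \text{ on }S,\qquad |P|+|Q|\le C|\Phi|^n\ \text{ for }|z|\ge C.$$

We can now identify the limit. It is

$$G_*(k):=G(k;b),$$

which is the Floquet integral (2.3) with $\zeta$ replaced by the Chebotarev centre as the point where the branch changes.

**Theorem 3.2.** *Let $X\subset\mathcal D$ be compact and let $\varepsilon>0$. For large $r$ there is a union $E_r$ of at most $C_Xr^2$ disjoint open discs, of radius at most $\varepsilon/r$, such that $A_r$ is invertible on $X\setminus E_r$ and*

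$$\lim_{r\to\infty}\ \sup_{X\setminus E_r}|G_r-G_*|=0.$$

*The limit $G_*$ is real-analytic, and $\partial G_*/\partial\bar k$ never vanishes.*

*Proof. The exceptional discs.* Fix $j$ and a small $\varepsilon'>0$. By Lemma 2.4, $\theta$ is bi-Lipschitz on all sufficiently small discs that meet $X$. Hence there is $c_0>0$ such that $|k-k'|\le c_0/n$ implies $n|\theta(k)-\theta(k')|\le1/4$, for $k,k'\in X$.

Suppose also that $n$ fails to be $\varepsilon'$-regular at both points. The function $\vartheta_j$ is uniformly continuous, so for large $n$ the vector $n(\theta(k)-\theta(k'))$ lies within $3\varepsilon'$ of $\mathbb Z^2$, and hence of $0$. Thus $|k-k'|\le C\varepsilon'/n$.

The non-regular points are therefore covered by discs of radius $C\varepsilon'/n$ whose centres are $c_0/n$ apart. We apply this to $(j,n)=(0,r+1)$ and to $(j,n)=(1,r)$. Whenever two discs from the two families meet, we replace them by one disc three times as large. For small $\varepsilon'$, this gives the set $E_r$. Outside $E_r$, the matrix $A_r$ is invertible by Lemmas 2.5 and 3.1.

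*The limit.* Let $u,v$ be fixed finitely supported vectors of the same parity $j$, and take the corresponding $n$. Define

$$\chi=\frac1\ell\ \text{ on }S_{-1},\qquad\chi=\frac1{\ell-2\pi i}\ \text{ on }S_1,\qquad\chi=0\ \text{ on }S_\zeta,$$

and put $\varphi_u=\chi p_u$. For every polynomial $p$, Cauchy's theorem gives

$$\langle\varphi_u,p\rangle_j=\int_{-1}^1p_u\,p\,(1-y^2)^j\mu\,dy.$$

By Lemma 2.5, the vector $A_r^{-1}u$ therefore corresponds to the polynomial $\Pi_n\varphi_u$. Hence

$$v^TA_r^{-1}u=\langle\varphi_v,\Pi_n\varphi_u\rangle_j,\qquad v^TG_*u=\langle\varphi_v,\varphi_u\rangle_j.$$

In the second identity, the entries of $G_*$ are given by (2.3) for all indices. For any polynomials $p,p'$ of degree less than $n$, it follows that

$$v^TG_*u-v^TA_r^{-1}u=\big\langle\varphi_v-p',(\mathrm{Id}-\Pi_n)(\varphi_u-p)\big\rangle_j.\tag{3.2}$$

Introduce the norm

$$\|f\|^2=\int_S|f|^2|w_j|\,|R|^{-1/2}|dy|.$$

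The Cauchy singular integral is bounded on $L^2(S)$, uniformly for $k\in X$. Lemma 3.1 therefore gives $|\langle f,\Pi_ng\rangle_j|\le C\|f\|\|g\|$. So (3.2) is bounded by $C\|\varphi_v-p'\|\,\|\varphi_u-p\|$.

It remains to make these norms small. Let $p_0$ be the linear interpolant of $\varphi_u$ at $\pm1$. The function $(\varphi_u-p_0)/(1-y^2)$ is bounded, and the measure $|1-y^2|^2|w_j||R|^{-1/2}|dy|$ is finite. Polynomials are dense in $C(S)$ by Lavrentiev's theorem. Hence $\|\varphi_u-p\|$ is as small as we wish for some $p=p_0+(1-y^2)q$.

The same $q$ works for nearby $k$, so finitely many choices cover $X$. This proves the uniform convergence.

*Regularity.* The function $G(k;p)$ is holomorphic in both variables when $p$ is not a vertex, and $b$ is real-analytic. A diagonal entry of $G_*$ has $\bar k$-derivative

$$\mu(b)\Big(\frac1{\ell(b)}-\frac1{\ell(b)-2\pi i}\Big)\frac{\partial b}{\partial\bar k},$$

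which is non-zero by Lemma 2.4. ∎

### 3.3 The limit of the defect resonance

We will see in Section 4 that every point of $\mathcal D$ is a limit of resonances. Proximity alone therefore cannot identify the defect resonance. We identify it by the residue of $\mathcal G_r$, which measures how strongly a resonance is excited and observed at the defect.

**Definition 3.3.** Let $k_1\in\mathcal D$. Take the circle $|k-k_1|=s$, and replace its part inside each disc of $E_r$ by the shorter boundary arc of that disc. Call the resulting contour $\Gamma_{r,s}$. The *limiting residue* at $k_1$ is

$$\lim_{s\to0}\ \lim_{r\to\infty}\ \frac1{2\pi i}\oint_{\Gamma_{r,s}}\mathcal G_r\,dk.$$

The integral is the sum of the residues at the enclosed resonances. If $\mathcal G_r$ converged uniformly on circles to $\mathcal G_\infty=(\mathrm{Id}+G_\infty V)^{-1}G_\infty$, the limiting residue would be the residue of $\mathcal G_\infty$. The main result of this section shows that something else happens.

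**Theorem 3.4.** *Let $F=\det(\mathrm{Id}+G_*V)$.*

1. *If $F(k_1)\ne0$, the limiting residue at $k_1$ is zero.*
2. *Let $J=\{0\}$. If $F(k_*)=0$ and $|\partial_{\bar k}F|<|\partial_kF|$ at $k_*$, the limiting residue at $k_*$ is $G_*(k_*)/\partial_kF(k_*)\neq0$.*
3. *Let $J=\{0\}$, and let $k_\infty$ be a defect resonance of the infinite chain at which*
$$2|\zeta-b|\le e^{-\operatorname{Re}\beta}.\tag{3.3}$$
*Then $F(k_\infty)\ne0$, so the limiting residue at $k_\infty$ is zero. Condition (3.3) holds at all points of $\mathcal D$ in a neighbourhood of $\mathcal I$ that does not depend on $V$.*

*Proof.* Put $\mathcal G_*=(\mathrm{Id}+G_*V)^{-1}G_*$, and suppose that $F\neq0$ on the circle $|k-k_1|=s$. The contours $\Gamma_{r,s}$ have bounded length, and $\mathcal G_r-\mathcal G_*\to0$ uniformly on them by Theorem 3.2. They differ from the circle by a region of area $O(1/r)$, on which $\mathcal G_*$ is smooth. By Stokes' theorem, the inner limit in Definition 3.3 is

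$$\frac1{2\pi i}\oint_{|k-k_1|=s}\mathcal G_*\,dk.$$

This proves the first claim. The second follows by linearizing $F$, since for $|B|<|A|$,

$$\frac1{2\pi i}\oint_{|z|=s}\frac{dz}{Az+B\bar z}=\frac1A.$$

For the third claim, it is enough to show that $G_*\ne G_\infty$ under (3.3). Put $\delta=\zeta-b$ and $\ell_s=\beta+\operatorname{Log}(2\delta)+\log s$. By (2.3),

$$G_\infty-G_*=-2\pi i\,\delta\int_0^1\frac{\mu(\zeta-s\delta)}{\ell_s(\ell_s-2\pi i)}\,ds.\tag{3.4}$$

Write $\ell_s=x+i\phi$. Then $\phi\in(0,2\pi)$ is independent of $s$, and $x\le0$ by (3.3). The number

$$\ell_s(\ell_s-2\pi i)=x^2+\phi(2\pi-\phi)+2ix(\phi-\pi)$$

therefore stays in one quadrant. On $\mathcal T$, the argument of $\mu$ varies by at most half the sum of the angles at $\pm1$, which is less than $\pi/2$. The integrand in (3.4) thus stays in an open half-plane, and the integral is non-zero. The last assertion follows from Lemma 2.4(3). ∎

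**Corollary 3.5.** *In the example of Section 3.1, let $\rho$ be fixed and sufficiently small. In the disc considered there, exactly one point $k_*$ has a non-zero limiting residue. This residue is $-\frac12\rho k_0(1+o(1))$ as $\rho\to0$, and*

$$0<|k_*-k_\infty|=o(\rho).$$

*Proof.* All gradients are taken in $k$. By Lemma 2.4(3), $\delta\to0$ and $\nabla\delta=O(1)$ as $\rho\to0$. In (3.4), both $|\ell_s|$ and $|\ell_s-2\pi i|$ are bounded below by a multiple of $1/\rho$, and $\nabla\ell_s=O(1/\rho+1/|\delta|)$. Hence

$$G_\infty-G_*=O(\rho^2|\delta|),\qquad\nabla(G_\infty-G_*)=O(\rho^2).$$

We also have $|G_\infty|\asymp\rho$, and $G_\infty'=O(\rho)$ by Cauchy's estimate. Thus $1/G_*-1/G_\infty$ is $O(|\delta|)$ and has gradient $O(1)$.

As a function of $\tau$, the quantity $1/G_*+V=F/G_*$ therefore converges in $C^1$ to the linear function in (3.1). It has exactly one zero $k_*$, to which Theorem 3.4(2) applies, and $k_*-k_\infty=o(\rho)$. Condition (3.3) holds, so $k_*\ne k_\infty$. ∎

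## 4 Convergence of the resonance distribution

We now count all the resonances. The first step is to show that the defect does not affect the leading order of the determinant.

**Lemma 4.1.** *The function $F=\det(\mathrm{Id}+G_*V)$ is non-zero almost everywhere in $\mathcal D$.*

*Proof.* Since $F$ is real-analytic, the alternative is $F\equiv0$. Put $f(k,p)=\det(\mathrm{Id}+G(k;p)V)$, so that $f(k,b(k))\equiv0$. Applying $\partial_{\bar k}$ and using $\partial_{\bar k}b\ne0$ gives $\partial_pf(k,b(k))\equiv0$. By induction, all $p$-derivatives vanish there, so $f\equiv0$. Letting $p\to\zeta$ gives $\det(\mathrm{Id}+G_\infty V)\equiv0$, which contradicts Lemma 2.3. ∎

**Theorem 4.2.** *As $r\to\infty$,*

$$r^{-2}\log|\det(A_r+V)|\longrightarrow2\log(2c)\qquad\text{in }L^1_{\rm loc}(\mathcal D).$$

*If $k_{r,i}$ are the resonances of the finite chain in $\mathcal D$, then for every $\psi\in C_c(\mathcal D)$,*

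$$\lim_{r\to\infty}\frac1{r^2}\sum_i\psi(k_{r,i})=\int_{\mathcal D}\psi\,\varrho\,dA,\qquad\varrho(k)=\frac4{|\sin k|^2\int_{\mathbb C}|R(y)|^{-1}dA(y)}>0.$$

*The density does not depend on $\beta$ or $V$. For constant $\beta$ and $V$, every point of $\Sigma$ is a limit of resonances.*

*Proof.* Fix $k$ and $j$, and write $H_n=H_{j,n}$. Heine's formula gives

$$|H_n|\le\frac{\|w_j\|_{L^1(S)}^n}{n!}\ \max_{y_1,\dots,y_n\in S}\ \prod_{s<t}|y_s-y_t|^2.$$

The transfinite diameter of $S$ is $c$, so we obtain Pólya's bound $\log|H_n|\le n^2\log c+o(n^2)$.

For the lower bound, let $n\geq n_0$ be $\varepsilon$-regular. On $|x|=n$, $|y|=2n$, Lemma 3.1 gives

$$|\Pi_n(x,y)|\le Cc^{-2n}|x|^n|y|^n.$$

By Cauchy's estimate, the entries in the lower right $2\times2$ block of the inverse Hankel matrix are at most $Cn^4c^{-2n}$. Jacobi's identity for complementary minors then yields

$$|H_{n-s}|\le\big(Cn^4c^{-2n}\big)^s|H_n|,\qquad s=1,2.\tag{4.1}$$

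Since $\theta\ne0$, two consecutive indices cannot both fail to be $\varepsilon$-regular when $\varepsilon$ is small. This choice of $\varepsilon$ is uniform on compact sets. We can therefore iterate (4.1) through regular indices until we reach $n_0$ or $n_0+1$, where the determinant is non-zero. Thus

$$\log|H_n|\ge n^2\log c-O(n\log n)$$

along the regular indices.

Put $h_r=r^{-2}\log|\det(A_r+V)|$, and recall that

$$\det(A_r+V)=\det A_r\,\det(\mathrm{Id}+G_rV).$$

Combining the two bounds with Lemma 2.5, Theorem 3.2 and Lemma 4.1 shows that

$$\big(h_r-2\log(2c)\big)\mathbf 1_{X\setminus E_r}\to0\quad\text{almost everywhere}.$$

The set $E_r$ has area $O(\varepsilon^2)$ and $\varepsilon$ is arbitrary. Hence $h_r\to2\log(2c)$ in measure on $X$.

The functions $h_r$ are subharmonic. They are locally uniformly bounded above by Hadamard's inequality, since the entries of $A_r$ are $O(e^{Cr})$. The compactness theorem for subharmonic functions upgrades the convergence to $L^1_{\rm loc}$.

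Finally, $\Delta h_r/2\pi$ is $r^{-2}$ times the counting measure of the resonances. The limiting density is therefore $\pi^{-1}\Delta_k\log c$, and it is non-negative. Lemma 2.4(2) and the identity $|d\zeta/dk|^2=|\zeta^2-1|=|\sin k|^2$ give the formula for $\varrho$. ∎

## 5 Concluding remarks

For a radiating chain, letting the length tend to infinity does not commute with analytic continuation in the frequency. On the real axis the infinite chain is the correct limit. Below it, the limit is governed by the Chebotarev centre, and the defect resonance moves to a different point. This is consistent with [3], where retardation is removed before the length is increased.

For a weakly radiating defect, Corollary 3.5 shows that the displacement is small compared with the linewidth. It is nevertheless a fixed error that does not disappear as resonators are added. Moreover, by Theorem 4.2, no fixed contour can isolate the defect resonance in all long chains.

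Our proofs use the scalar Toeplitz structure of a chain of point resonators. We have not treated resonators of finite size or two-dimensional screens. Their symbols also have a branch point on the light line, so we expect a similar phenomenon, but this remains open.

## Appendix A Uniform asymptotics of the orthogonal polynomials

We prove Lemma 3.1, following [6, 18]. Fix $j$ and write $w$ for $w_j$. Near a tip $e$ we have $|w|\asymp|z-e|^\nu$, where $\nu=j-\frac12$ at $\pm1$ and $\nu=0$ at $\zeta$. Each branch of $w$ is holomorphic and non-zero near its arc, except at $\pm1$. The $+$ side of an arc is its left side, and $\sigma_3=\operatorname{diag}(1,-1)$.

All the objects below depend continuously on $k$. We may therefore work on a small neighbourhood in $\mathcal D$, keep the auxiliary contours fixed, and then cover $X$ by finitely many such neighbourhoods.

### A.1 The Riemann–Hilbert problem

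We seek a matrix $Y$, holomorphic off $S$, such that

$$Y_+=Y_-\begin{pmatrix}1&w\\0&1\end{pmatrix}\ \text{ on }S,\qquad Yz^{-n\sigma_3}\to\mathrm{Id}\ \text{ as }z\to\infty.\tag{A.1}$$

Near each of the four points $e\in\{-1,1,\zeta,b\}$, its first column must be bounded and its second column $O(|z-e|^{-1/2})$.

By the Fokas–Its–Kitaev characterization [11], a solution exists exactly when $H_{j,n}\ne0$. The Christoffel–Darboux formula then gives the expression for $\Pi_n$ in Lemma 3.1, with

$$P=c^{-n}Y_{11},\qquad Q=-\frac{c^nY_{21}}{2\pi i}.$$

Define

$$\Lambda=\begin{pmatrix}1&0\\\mp\Phi^{-2n}/w&1\end{pmatrix}$$

in a thin lens on the $\pm$ side of each arc, and $\Lambda=\mathrm{Id}$ elsewhere. On $S_e$, the matrix $Y\Phi^{-n\sigma_3}\Lambda$ has the jump

$$\begin{pmatrix}0&\Phi(e)^{2n}w\\-\Phi(e)^{-2n}/w&0\end{pmatrix}.\tag{A.2}$$

### A.2 The outer solution

Let $\kappa$ equal a constant $\kappa_e$ on each arc $S_e$, with $\kappa_\zeta=0$ and $\kappa_{\pm1}\in i\mathbb R$. The integrals of $dy/\sqrt R_+$ over $S_{-1}$ and $S_1$ are linearly independent over $\mathbb R$, being half-periods of an elliptic curve. There is therefore a unique choice of $\kappa$ for which

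$$\int_S(\log w+\kappa)\,\frac{dy}{\sqrt R_+}=0.$$

We set $\vartheta_j=-(\kappa_{-1},\kappa_1)/2\pi i$. Modulo $\mathbb Z^2$, this does not depend on the branches of $\log w$. The Szegő function

$$D(z)=\exp\left(\frac{\sqrt{R(z)}}{2\pi i}\int_S\frac{\log w(y)+\kappa(y)}{\sqrt{R(y)}_+\,(y-z)}\,dy\right)$$

is holomorphic and non-zero off $S$, including at infinity. It satisfies $D_+D_-=we^\kappa$, and $|D|\asymp|w|^{1/2}$ near the four points.

Put $x_e=\Phi(e)^{2n}e^{-\kappa_e}$. These numbers have modulus one. The ratios $x_{\pm1}/x_\zeta$ are the exponentials of $2\pi i$ times the components of $n\theta+\vartheta_j$.

We need a matrix $M$ with $M(\infty)=\mathrm{Id}$ and jump $\left(\begin{smallmatrix}0&x_e\\-1/x_e&0\end{smallmatrix}\right)$ on $S_e$, which is $O(|R|^{-1/4})$ at the four points. Let $(f,g)$ be a row of $M$. On the torus defined by $\sqrt R$, consider the function equal to $fR^{1/4}$ on the first sheet and $gR^{1/4}$ on the second, where $R^{1/4}\sim z$.

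Since $R_+^{1/4}=iR_-^{1/4}$, the jump condition says that this function is multiplied by $ix_e$ on passing from the first sheet to the second across $S_e$. It is thus a section of a flat unitary line bundle with holonomies $x_{\pm1}/x_\zeta$. The remaining conditions say that its only pole is a simple pole, with prescribed residue, at one of the two points above infinity.

In a flat coordinate $u$ centred at that point, such a section is a multiple of

$$e^{\lambda u}\,\frac{\sigma_W(u+v)}{\sigma_W(u)\,\sigma_W(v)}.$$

Here $\sigma_W$ is the Weierstrass sigma function, and $\lambda,v$ are determined by the holonomies. The point $v$ lies in the period lattice only when both holonomies equal $1$. For $\varepsilon$-regular $n$, compactness therefore gives a solution with

$$|M|\le C\big(1+|R|^{-1/4}\big).$$

Liouville's theorem gives $\det M=1$. The matrix

$$N=D(\infty)^{\sigma_3}MD^{-\sigma_3}$$

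has the jump (A.2) and equals $\mathrm{Id}$ at infinity.

### A.3 The local solutions

In a small disc $U_e$ around each of the four points, we construct a matrix $\Psi$ of determinant one, with the same jump and local behaviour as $Y$. It has two further properties.

- **(a)** On $S\cap U_e$, its first column is $O(|w|^{-1/2}|R|^{-1/4})$.
- **(b)** On $\partial U_e$, we have $\Psi\Phi^{-n\sigma_3}\Lambda=M_e(\mathrm{Id}+O(1/n))$. Here $M_e$ has determinant one and jump (A.2) in $U_e$, and $M_e|w|^{\sigma_3/2}=O(|z-e|^{-1/4})$.

*At a tip.* Put $\phi=\log(\Phi/\Phi(e))$. By (2.4), $\phi^2$ is a conformal coordinate in which $S_e$ is the negative axis. Write $w=v_0\,(-\phi^2)^\nu$ with $v_0$ holomorphic and non-zero, and put $W=v_0^{1/2}\phi^\nu$. With $x=n\phi$, take the Bessel solution of [13]:

$$\Psi=(\pi n)^{\sigma_3/2}\begin{pmatrix}I_\nu(x)&\frac i\pi K_\nu(x)\\\pi i\,xI_\nu'(x)&-xK_\nu'(x)\end{pmatrix}W^{-\sigma_3}.$$

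The jump follows from $W_+W_-=w$ and the identities

$$I_\nu(e^{i\pi}x)=e^{i\pi\nu}I_\nu(x),\qquad K_\nu(e^{i\pi}x)=e^{-i\pi\nu}K_\nu(x)-i\pi I_\nu(x).$$

The large-argument expansions give (b), with

$$M_e=\phi^{-\sigma_3/2}\,\frac1{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix}\big(W\Phi(e)^n\big)^{-\sigma_3}.$$

For imaginary $x$ and $\nu\ge-\frac12$, we have $|I_\nu(x)|\le C|x|^{-1/2}$ and $|xI_\nu'(x)|\le C(|x|^{1/2}+|x|^{-1/2})$. These bounds give (a).

*At the centre.* Number the three sectors at $b$ anticlockwise by $m\in\mathbb Z/3\mathbb Z$. Let $\Phi_m$ be the limit of $\Phi$ at $b$ from sector $m$, and put $\gamma=e^{2\pi i/3}$. By (2.4), there is a conformal coordinate $\xi$ such that

$$\log(\Phi/\Phi_m)=\tfrac23(\gamma^{-m}\xi)^{3/2}\quad\text{in sector }m.$$

The functions $y_m(s)=\gamma^{-m}\mathrm{Ai}(\gamma^{-m}s)$ add up to zero. Their Wronskians $\mathcal W(y_m,y_{m+1})$ therefore share a common value $\mathcal W_0$.

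Let $w^{(m)}$ be the weight on the arc between sectors $m$ and $m+1$. Choose holomorphic functions $\lambda_m(z)$ with $\lambda_m\lambda_{m+1}=-w^{(m)}/\mathcal W_0$, and put

$$q_m=\lambda_my_m,\qquad p=\frac{q_{m+1}-q_m}{w^{(m)}}.$$

Since $\sum_m w^{(m)}=0$, the function $p$ has Wronskian $1$, in the variable $s$, with each of $q_0,q_1,q_2$. It is therefore independent of $m$. In sector $m$, define

$$\Psi=n^{\sigma_3/6}\begin{pmatrix}p&q_m\\\partial_sp&\partial_sq_m\end{pmatrix}\bigg|_{s=n^{2/3}\xi(z)}.$$

This matrix has determinant one and the jump (A.1).

In the two lenses of sector $m$, the factor $\Lambda$ replaces $p$ by $q_{m+1}/w^{(m)}$ and by $-q_{m-1}/w^{(m-1)}$. The standard expansion of $\mathrm{Ai}$ is then uniform up to the arcs, and its leading term defines $M_b$. This matrix is $\xi^{-\sigma_3/4}$ times a bounded matrix, and it depends on $n$ only through the right factor $\Phi_m^{-n\sigma_3}$. The determinant and the jump pass to the leading term, which proves (b).

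On the arcs, $y_m=O((1+|s|)^{-1/4})$ and $y_m'=O((1+|s|)^{1/4})$. These bounds give (a).

### A.4 Conclusion

The matrix $B_e=NM_e^{-1}$ has no jump in $U_e$ and is $O(|z-e|^{-1/2})$. It is therefore holomorphic. By the maximum principle, it and its inverse are uniformly bounded.

We look for a solution of the form

$$c^{-n\sigma_3}Y=\begin{cases}\mathcal R\,N\Lambda^{-1}\Phi^{n\sigma_3}&\text{outside the discs},\\ \mathcal R\,B_e\Psi&\text{in }U_e.\end{cases}\tag{A.3}$$

Then $Y$ solves (A.1) provided that $\mathcal R(\infty)=\mathrm{Id}$ and $\mathcal R$ has the appropriate jumps on the circles $\partial U_e$ and on the lens boundaries outside the discs. On the circles, these jumps are $\mathrm{Id}+O(1/n)$ by (b). On the lens boundaries, they are exponentially close to $\mathrm{Id}$, because $|\Phi|>1$ there.

The jumps are analytic and the contours are fixed. For large $n$, the small-norm theory of [9, 10] gives a solution with $\mathcal R=\mathrm{Id}+O(1/n)$ uniformly in $z$ and $k$.

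Thus $Y$ exists and $H_{j,n}\ne0$. The bounds on $P$ and $Q$ follow from (A.3), using (a) inside the discs and the boundedness of $N$ outside them. This proves Lemma 3.1. ∎

## Appendix B Dependence on the frequency

We prove Lemma 2.4. Let $\nu_S$ be the equilibrium measure of $S$. Expanding (2.4) at infinity gives

$$\int y\,d\nu_S(y)=\frac{\zeta-b}2.\tag{B.1}$$

*Continuity.* Capacity is continuous under Hausdorff convergence of continua. If $\zeta_i\to\zeta$, the minimal capacity for $\zeta_i$ is at most that of $S\cup[\zeta,\zeta_i]$. Every limit of the continua for $\zeta_i$ is therefore minimal for $\zeta$, and so equals $S$. The equilibrium measures converge as well, so $b$ is continuous by (B.1).

The same argument applies when the limit point lies in $(-1,1)$, in which case $S=[-1,1]$. It shows that $b-\zeta\to0$.

*Periods.* On the torus of $\sqrt R$, take the homology basis obtained by lifting paths from $\zeta$ to $e=\pm1$ in the complement of $S$. The periods of $(y-b)\,dy/\sqrt R$ are $2\pi i\theta_e$, and in particular are imaginary. Put

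$$\Omega_e=\oint\frac{dy}{\sqrt R},\qquad Z_e=\oint\frac{y-b}{y-\zeta}\,\frac{dy}{\sqrt R}.$$

Differentiating the periods gives

$$4\pi i\,d\theta_e=Z_e\,d\zeta-\Omega_e\,db.\tag{B.2}$$

The numbers $\Omega_{\pm1}$ are independent over $\mathbb R$. The implicit function theorem, applied to the two conditions that the periods be imaginary, shows that $b$ is real-analytic. By (2.4), so are $c$ and $\theta$.

The second differential has a single double pole, at $\zeta$. A residue computation in the coordinate $\sqrt{y-\zeta}$ gives the Legendre relation

$$\Omega_{-1}Z_1-\Omega_1Z_{-1}=\pm\frac{8\pi i}{\zeta^2-1}.$$

Eliminating $db$ from (B.2), we obtain

$$\Omega_{-1}\,d\theta_1-\Omega_1\,d\theta_{-1}=\pm\frac{2\,d\zeta}{\zeta^2-1}.\tag{B.3}$$

Hence $\theta$ is a local diffeomorphism.

The area of the period parallelogram is

$$\mathcal A=|\operatorname{Im}(\bar\Omega_{-1}\Omega_1)|=2\int_{\mathbb C}|R|^{-1}dA.$$

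Solving (B.3) together with its complex conjugate gives $|\partial_{\bar\zeta}\theta_e|=|\Omega_e|/(\mathcal A|\zeta^2-1|)$. By (B.2),

$$|\partial_{\bar\zeta}b|=\frac{4\pi}{\mathcal A\,|\zeta^2-1|}\ne0.\tag{B.4}$$

This proves the first assertion.

*Capacity.* The map $y\mapsto y+t(y^2-1)/(\zeta^2-1)$ fixes $\pm1$ and sends $\zeta$ to $\zeta+t$. It multiplies the distance between $x$ and $y$ by $|1+t(x+y)/(\zeta^2-1)|$. We use the image of $S$ as a competitor. Taking the first variation of the logarithmic energy and using (B.1) gives

$$\log c(\zeta+t)\le\log c(\zeta)+\operatorname{Re}\frac{t(\zeta-b)}{\zeta^2-1}+o(|t|).$$

Since $c$ is smooth, it follows that $2\partial_\zeta\log c=(\zeta-b)/(\zeta^2-1)$. Therefore

$$\Delta_\zeta\log c=-\frac{2\,\partial_{\bar\zeta}b}{\zeta^2-1},$$

and (B.4) proves the second assertion.

*Approach to the real axis.* Let $\zeta$ tend to a point of $(-1,1)$. The area $\mathcal A$ stays bounded below, so $\partial_{\bar\zeta}b$ is bounded by (B.4).

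Identity (B.2) holds, with a real phase, for every cycle. Apply it to a fixed small circle around $\zeta$ and $b$, with periods $\Omega$ and $Z$. The $\zeta$- and $\bar\zeta$-derivatives of a real function have the same modulus, so

$$|Z-\Omega\,\partial_\zeta b|=|\Omega\,\partial_{\bar\zeta}b|.$$

As $b-\zeta\to0$, both $\Omega$ and $Z$ tend to the same non-zero limit $\pm2\pi i/\sqrt{\zeta^2-1}$. Hence $\partial_\zeta b$ is bounded as well, which proves the third assertion. ∎
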